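\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\C}{\mathbf C}
\newcommand{\G}{\mathbf G}
\newcommand{\PP}{\mathbf P}
\newcommand{\R}{\mathbf R}
\newcommand{\ms}[1]{\mathscr #1}
\newcommand{\kbar}{\overline k}
\newcommand{\send}{\ms E\!nd}
\renewcommand{\H}{\operatorname{H}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\spec}{Spec}

\newtheorem{lem}{Lemma}[subsection]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\theoremstyle{remark}
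\newtheorem{remark}[lem]{Remark}
\newtheorem{ques}[lem]{Question}

\title{Index reduction on curves of arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Krashen and Lieblich showed that, for a curve $X$ of genus $g\leq 1$ over a
perfect field $k$, the index $r$ of a class $\beta\in\Br(k)$ over $k(X)$ is the
least degree of an extension $E/k$ such that $X_E$ splits $\beta$. We prove that
this formula holds for all curves and classes with given $g$ and $r$, over all
fields, if and only if $g\leq 1$ or $r$ is prime to $2g-2$. We then bound its
failure. When $g-1$ is a power of a prime $p$ and $p^2$ divides $2g-2$, we
improve by a factor of $p$ the bound $2g-2$ that follows from work of Schofield
and Van den Bergh. The resulting bound is optimal, except possibly for a factor
of $2$ when $g-1$ has the form $2^j$ or $3\cdot 2^j$.
\end{abstract}

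\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a smooth projective geometrically connected variety over a field $k$
and let $\beta\in\Br(k)$. The index reduction problem is to express the integer
$$r(X,\beta)=\ind(\beta_{k(X)})$$
in terms of Brauer classes over finite extensions of $k$. For projective
homogeneous varieties, formulas of this kind are given in \cite{MPW}. For a curve
of genus at most $1$ over a perfect field, Krashen and Lieblich
\cite[Corollary 2.2.3]{KL} proved that
\begin{equation}\label{E:KL}
r(X,\beta)=\min\{[E:k]\mid \beta_{X_E}=0\}.
\end{equation}
The merit of this formula is that its right side depends only on the Picard
scheme of $X$ and the obstruction class on it. The same is true of
$$s(X,\beta)=\gcd\{[E:k]\mid \beta_{X_E}=0\},$$
which is always a multiple of $r(X,\beta)$. Over an imperfect field,
\cite[Corollary 2.2.5]{KL} gives $s(X,\beta)=r(X,\beta)$ in genus at most $1$,
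provided that the characteristic does not divide $\ind(\beta)$. For curves of
genus $g\geq 2$, the best general comparison known to us is that of Schofield and
Van den Bergh \cite{SVdB}, reproved in \cite[Proposition 2.2.2]{KL}. It shows
that $s(X,\beta)/r(X,\beta)$ divides the degree of every rational point of the
Picard scheme, and in particular divides $2g-2$.

In this paper we find the exact range of \eqref{E:KL}. We first prove it in genus
at most $1$ over every field, with $E/k$ separable (Theorem \ref{T:genus1}). We
then show that it holds for all curves of genus $g$ and all classes with
$r(X,\beta)=r$ if and only if $g\leq 1$ or $\gcd(r,2g-2)=1$ (Corollary
\ref{C:range}). Our main result describes what replaces it outside this range.
For every curve of genus $g\geq 2$ over every field,
$$r(X,\beta)\mid s(X,\beta)\mid c(g)\,r(X,\beta)$$
(Theorem \ref{T:upper}), where
\begin{equation}\label{E:c}
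c(g)=\begin{cases}
(2g-2)/p&\text{if $g-1$ is a power of a prime $p$ and $p^2\mid 2g-2$,}\\
2g-2&\text{otherwise.}
\end{cases}
\end{equation}
The constant $c(g)$ is the best possible (Theorem \ref{T:optimal}), with one
qualification. If $g-1=2^j$ with $j\geq 2$, or $g-1=3\cdot2^j$ with $j\geq1$, we
show only that the best constant is $c(g)$ or $c(g)/2$. For curves having a
divisor of degree $g-1$ we determine the best constant in every genus. We also
deduce that \eqref{E:KL} fails for torsors under abelian varieties of every
dimension at least $3$ (Corollary \ref{C:abelian}).

As in \cite{KL}, the starting point is a $\beta$-twisted vector bundle $V$ of
minimal rank. We study it through its theta divisor, a divisor in the Picard
scheme. In genus $1$ this divisor is finite, and its residue fields give the
extension $E$. In higher genus it must be intersected with a one-cycle defined
over $k$, and we need such a cycle whose degree is not too divisible. We obtain
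one from a twisted Brill--Noether locus, and compute its degree with Morris's
constant term identity. Theta functions on twisted Picard varieties have also been
used, for the period-index problem, by Huybrechts and Mattei \cite{HM}.

For the lower bounds we degenerate $X$ to a union of genus $1$ curves. Twisted
bundles on the components can be glued, so the index remains small, whereas a
single field $E$ must now serve for all of the components. We show that this is
expensive when their Jacobians are not isogenous. The argument combines Hodge
theory, which was used to bound indices from below in \cite{Kresch,dJP}, with
iterated Laurent series, which were applied to splitting by genus $1$ curves in
\cite{RS}.

Curves are smooth, projective and geometrically connected unless they are called
nodal. We refer to \cite{Lieblich} for twisted sheaves.

\subsection{The Picard obstruction}

Let $X/k$ be a curve. The integer $r(X,\beta)$ is the least rank of a non-zero
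$\beta$-twisted vector bundle on $X$, and it divides all such ranks. The
cohomology groups of a $\beta$-twisted bundle $V$ are $\beta$-twisted vector
spaces, so that
\begin{equation}\label{E:chi}
r(X,\beta)\mid s(X,\beta)\mid\ind(\beta)\mid\chi(V).
\end{equation}
Comparing $V$ with $V(D)$, for $V$ of minimal rank, we get
\begin{equation}\label{E:div}
\ind(\beta)\mid r(X,\beta)\deg D\quad\text{for every divisor $D$ on $X$.}
\end{equation}

Let $\alpha\in\Br(\Pic_X)$ be the obstruction class, for which there is an
$\alpha$-twisted Poincar\'e bundle $\ms P$ on $X\times\Pic_X$. For every
extension $E/k$, the Leray spectral sequence gives an exact sequence
$$0\to\Pic(X_E)\to\Pic_X(E)\xrightarrow{\ \alpha\ }\Br(E)\to\Br(X_E).$$
Thus $\beta_{X_E}=0$ if and only if $\beta_E=\alpha(P)$ for some
$P\in\Pic_X(E)$. In particular, $s(X,\beta)$ is the greatest common divisor of
the numbers $[k(P):k]\ind(\beta-\alpha(P))$, taken over the closed points $P$ of
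$\Pic_X$.

\subsection{Picard complexes}

Let $\pi:X\times\Pic^d_X\to\Pic^d_X$ be the projection. Write $\theta$ for the
numerical class of a theta divisor on $\Pic^d_X\otimes\kbar$, so that
$\theta^g=g!$. If $W$ is a vector bundle on $X$, possibly twisted by $\beta$, then
$\R\pi_*(W\otimes\ms P^{\pm1})$ is represented by a complex $A\to B$ of twisted
vector bundles. Indeed, one may take $A=\pi_*(W(D)\otimes\ms P^{\pm 1})$ and
$B=\pi_*(W(D)|_D\otimes\ms P^{\pm1})$ for an effective divisor $D$ of large
degree. Over $\kbar$ we untwist $A$ and $B$ by normalizing $\ms P$ along a point
of $X$. Modulo numerical equivalence we then have
\begin{equation}\label{E:chern}
c(B)/c(A)=e^{\rk(W)\theta}.
\end{equation}
For a line bundle this is the classical formula for the Chern classes of Picard
bundles, valid in every characteristic \cite{KleimanLaksov},
\cite[Example 14.4.5]{Fulton}. The general case follows by filtering $W_{\kbar}$.

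\begin{lem}\label{L:theta}
Let $V$ be a $\beta$-twisted bundle of rank $r$ with $\chi(V)=rd$, and let $Z$ be
a one-cycle on the $k$-variety $\Pic^d_X$. Then $s(X,\beta)$ divides
$r\,(\theta\cdot Z)$.
\end{lem}

\begin{proof}
Represent $\R\pi_*(V\otimes\ms P^{-1})$ by $A\to B$ as above. The bundles $A$ and
$B$ are $(\beta-\alpha)$-twisted and have the same rank. Let
$\varpi:\PP(A)\to\Pic^d_X$ be the Brauer--Severi scheme of lines in $A$, with
tautological twisted line bundle $S$. The bundle $S^\vee\otimes B$ is untwisted,
and over $\kbar$ we have
$$\varpi_*c_{\rm top}(S^\vee\otimes B)=c_1(B)-c_1(A)=r\theta.$$
Hence $c_{\rm top}(S^\vee\otimes B)\cap\varpi^*Z$ is a zero-cycle of degree
$r\,(\theta\cdot Z)$ on the $k$-variety $\PP(A)$. As $\beta-\alpha$ vanishes on
$\PP(A)$, the residue field $E$ of any closed point satisfies $\beta_{X_E}=0$.
\end{proof}

\section{Index reduction via twisted theta divisors}

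Throughout this section $k$ is an arbitrary field, $X/k$ is a curve of genus $g$,
and $\beta\in\Br(k)$.

\subsection{Curves of genus at most one}

\begin{thm}\label{T:genus1}
If $g\leq1$, there is a separable extension $E/k$ of degree $r(X,\beta)$ such that
$\beta_{X_E}=0$. In particular, \eqref{E:KL} holds.
\end{thm}

\begin{proof}
Put $r=r(X,\beta)$. By \eqref{E:chi} it is enough to find a separable $E$ of
degree at most $r$. We may assume that $r\geq2$, so that $k$ is infinite. Let $V$
be a twisted bundle of rank $r$. By \eqref{E:chi}, $\chi(V)=rd$ for an integer
$d$. The Harder--Narasimhan filtration of $V_{\kbar}$ is defined over the
separable closure \cite[Theorem 1.3.7]{HL}, and by uniqueness it descends to a
filtration of $V$ by twisted subbundles. Since $r$ is minimal, $V_{\kbar}$ is
semistable.

If $g=0$, then $V_{\kbar}\cong\ms O(d-1)^r$ and $\Pic_X^{d-1}$ is a rational point
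$P$. The space $\H^0(V\otimes\ms P_P^{-1})$ is $(\beta-\alpha(P))$-twisted of
dimension $r$. So $\beta-\alpha(P)$ has a separable splitting field of degree at
most $r$, as required.

Now let $g=1$. By Atiyah's theorem \cite{Atiyah}, $V_{\kbar}$ has a filtration
$0=V_0\subset\dots\subset V_r$ whose quotients $L_i=V_i/V_{i-1}$ are line bundles
of degree $d$. Suppose first that the $L_i$ are pairwise non-isomorphic. Then
$V_{\kbar}=\bigoplus L_i$, and $\R^1\pi_*(V\otimes\ms P^{-1})$ is geometrically
the sum of the structure sheaves of the $r$ points $[L_i]\in\Pic^d_X$. It is
therefore a $(\beta-\alpha)$-twisted line bundle on a finite \'etale subscheme of
degree $r$. Any residue field of this subscheme will serve as $E$.

We reduce to this case by modifying $V$. Choose a reduced effective divisor $D$ of
large degree whose residue fields are separable over $k$ and split $\beta$. For
instance, take unramified fibers of a separable map $X\to\PP^1$ over primitive
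elements of a separable splitting field of $\beta$. We have $\deg D=rn$ for some
$n$. The rank one quotients of $V|_D$ are parametrized by the Weil restriction $R$
of $\PP^{r-1}_D$, a rational variety. The kernel $V'$ of the map from $V$ to such
a quotient is a twisted bundle of rank $r$ and degree $r(d-n)$. Over the open
subset of $R$ where $V'$ is semistable, its Jordan--H\"older factors form a
relative divisor of degree $r$ in $\Pic_X^{d-n}$, cut out by the determinant of
the complex $A\to B$. So the locus where $V'$ is semistable with distinct factors
is open. As $R(k)$ is dense, it suffices to find a $\kbar$-point of this locus.

Partition $D(\kbar)$ into sets $D_1,\dots,D_r$ of size $n$. At each point of $D_i$
choose a quotient that vanishes on $V_{i-1}$ but not on $V_i$. Then $V'$ is an
iterated extension of the bundles $L_i(-D_i)$, and we must make these distinct.
Fix disjoint sets $D_1',\dots,D'_{r-1}$ of size $n-1$, and let $\Sigma$ consist of
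the remaining $n+r-1$ points. Given $x_1,\dots,x_{r-1}\in\Sigma$, put
$D_i=D_i'+x_i$ for $i<r$ and $D_r=\Sigma-\sum x_i$. For $i<j$, each of the
conditions $x_i=x_j$ and $L_i(-D_i)\cong L_j(-D_j)$ has at most $4$ solutions
$x_i$ when the other variables are fixed. For large $n$, some choice avoids all
of these conditions.
\end{proof}

\subsection{One-cycles on the Picard scheme}

Over $\kbar$, every component of $\Pic_X$ contains a copy of $X$, which has
$\theta$-degree $g$. Over $k$ we have the following substitute.

\begin{prop}\label{P:cycle}
Let $p\geq 2$, $a\geq 1$, $\lambda\geq1$ and $\rho\geq 0$ be integers with
$$g-1=pa,\qquad (p-1)\lambda=a-1+\rho.$$
Then there is a one-cycle $Z$ on the $k$-variety $\Pic_X^{g-1+\rho}$ with
$\theta\cdot Z=gm$, where
\begin{equation}\label{E:m}
m=\frac{(pa)!}{p!\,(a!)^p}\cdot\frac{(p\lambda)!}{(\lambda!)^p}\cdot
\prod_{i=0}^{p-1}\binom{a+i\lambda}{a}^{-1}.
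\end{equation}
\end{prop}

\begin{proof}
Represent $\R\pi_*\ms P$ by $A\to B$ with $\rk A\geq p$. We have
$\rk A-\rk B=\rho$. Let $\varpi:\operatorname{Gr}\to\Pic_X^{g-1+\rho}$ be the
Grassmannian of rank $p$ subbundles of $A$. It is a smooth projective $k$-variety,
and carries a tautological $\alpha$-twisted subbundle $S$. The bundles
$S^\vee\otimes B$ and $\send(S)$ are untwisted, so
$$Z=\varpi_*\bigl(c_{\rm top}(S^\vee\otimes B)\cdot
c_{p(p-1)}(\send(S))^{\lambda-1}\bigr)$$
is a cycle class over $k$. Its codimension is
$p(p-\rho)+p(p-1)(\lambda-1)=pa=g-1$.

We compute its numerical class over $\kbar$. Let $x_1,\dots,x_p$ be the Chern
roots of $S^\vee$, and write $c_z$ for the Chern polynomial. The Gysin formula for
Grassmann bundles \cite{DP}, after symmetrization, says that for a symmetric
polynomial $F$ in the $x_i$,
$$\varpi_*F=\frac1{p!}\CT\Bigl(F\prod_{i\neq j}(x_i-x_j)
\prod_i x_i^{1-\rk A}c_{1/x_i}(A)^{-1}\Bigr).$$
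On the right the $x_i$ are indeterminates, and $\CT$ denotes the constant term.
In our case
$F=\prod_ix_i^{\rk B}c_{1/x_i}(B)\prod_{i\neq j}(x_i-x_j)^{\lambda-1}$. Using
\eqref{E:chern} and $(p-1)\lambda+1-\rho=a$, we find
\begin{equation}\label{E:Z}
Z=\frac1{p!}\CT\Bigl(\prod_ix_i^ae^{\theta/x_i}
\prod_{i\neq j}(1-x_j/x_i)^\lambda\Bigr).
\end{equation}
Morris's identity (see \cite[\S1]{FW}) states that for all integers $b\geq0$,
$$\CT\Bigl(\prod_i(1-x_i)^a(1-1/x_i)^b\prod_{i\neq j}(1-x_j/x_i)^\lambda\Bigr)
=\prod_{i=0}^{p-1}
\frac{(a+b+i\lambda)!\,((i+1)\lambda)!}{(a+i\lambda)!\,(b+i\lambda)!\,\lambda!}.$$
Both sides are polynomials in $b$ of degree $pa$. On the left, only the top
monomial of $\prod(1-x_i)^a$ contributes to the coefficient of $b^{pa}$, and this
coefficient is the constant term in \eqref{E:Z} with $\theta$ replaced by $1$.
Therefore
$$Z=\frac{\theta^{pa}}{p!}\prod_{i=0}^{p-1}
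\frac{((i+1)\lambda)!}{(a+i\lambda)!\,\lambda!}
=m\,\frac{\theta^{g-1}}{(g-1)!}.\qedhere$$
\end{proof}

\begin{remark}
If $g=p^2+1$ and $\rho=0$, then $\lambda=1$ and $Z$ is the expected class of the
Brill--Noether curve $W^{p-1}_{g-1}$. One finds $m=2$ for $g=5$ and $m=42$ for
$g=10$.
\end{remark}

\subsection{A bound in higher genus}

\begin{defn}
For $g\geq2$, let $c(g)$ be as in \eqref{E:c}. Let $c_0(g)=p^{b-1}$ if $g-1=p^b$
with $p$ prime and $b\geq2$, and let $c_0(g)=g-1$ otherwise.
\end{defn}

\begin{thm}\label{T:upper}
If $g\geq2$, then $s(X,\beta)$ divides $c(g)\,r(X,\beta)$. If moreover $X$ has a
divisor of degree $g-1$, then $s(X,\beta)$ divides $c_0(g)\,r(X,\beta)$.
\end{thm}

\begin{proof}
Write $r=r(X,\beta)$ and $s=s(X,\beta)$. By \eqref{E:chi} and \eqref{E:div}, the
two assertions hold with the constants $2g-2$ and $g-1$. So we may assume that
$g-1=p^b$ with $b\geq1$, and we need only bound the valuation $v_p(s)$. Let $V$ be
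a twisted bundle of rank $r$, and write $\chi(V)=rd$ with $d\in\Z$.

We will use \ref{P:cycle} with $a=p^{b-1}$. By Legendre's formula,
$v_p((pn)!/(n!)^p)$ is the sum $\sigma_p(n)$ of the digits of $n$ in base $p$. So
the first factor of \eqref{E:m} is prime to $p$, and
$v_p(m)\leq\sigma_p(\lambda)$. As $g$ is prime to $p$, Lemma \ref{L:theta} gives
\begin{equation}\label{E:val}
v_p(s)\leq v_p(r)+\sigma_p(\lambda)\quad\text{if } d=g-1+\rho.
\end{equation}

Suppose that $b\geq2$ and that $X$ has a divisor of degree $p^b$. We claim that
$v_p(s)\leq v_p(r)+b-1$. If $p^b\nmid d$, this follows from \eqref{E:chi}.
Otherwise we may twist $V$ by a divisor so that $d=g-1$, and apply \eqref{E:val}
with $\rho=0$ and $\lambda=1+p+\dots+p^{b-2}$. This proves the claim, and with it
the second assertion. The argument used only that $V$ has rank $r$ and that
$r\mid\chi(V)$, not that $r$ is minimal.

Next let $p$ be odd, $b\geq 2$, and $X$ arbitrary. Choose a finite Galois
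extension over which $X$ has a point, and let $k'$ be the fixed field of a Sylow
$p$-subgroup. Then $X_{k'}$ has a divisor whose degree is a power of $p$, and a
canonical divisor of degree $2p^b$. Hence it has a divisor of degree $p^b$. The
claim applies to $V_{k'}$, and $s$ divides $[k':k]\,s(X_{k'},\beta_{k'})$. Since
$[k':k]$ is prime to $p$, we again get $v_p(s)\leq v_p(r)+b-1$.

Finally, let $p=2$ and let $X$ be arbitrary. We must show that
$v_2(s)\leq v_2(r)+b$. If $2^{b+1}\nmid d$, this follows from \eqref{E:chi}.
Otherwise we twist $V$ by a power of the canonical bundle so that $d=2g-2$, and
apply \eqref{E:val} with $\rho=2^b$ and $\lambda=2^b+2^{b-1}-1$, for which
$\sigma_2(\lambda)=b$.
\end{proof}

\section{Sharpness via degeneration to genus one curves}

In this section we construct curves on which the ratio $s(X,\beta)/r(X,\beta)$ is
large. All fields in the constructions contain $\C$. We fix a power $N>1$ of a
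prime $p$ and a positive multiple $r$ of $N$. For $u\in F^\times$ we write $(u)$
for its class in $\H^1(F,\Z/N)$, and $(u,v)_n$ denotes the class of the symbol
algebra of degree $n$.

\subsection{Cyclic torsors}

For $\tau$ in the upper half plane, consider the cyclic isogenies of degree $N$
$$J^-=\C/(\Z+N\tau\Z)\xrightarrow{\ \phi\ }J=\C/(\Z+\tau\Z)
\xrightarrow{\ \psi\ }J^+=\C/(\tfrac1N\Z+\tau\Z).$$
Multiplication by $N$ on $\C$ identifies $J^+$ with $J^-$, and the dual of $\psi$
with $\phi$. We view $\psi$ as a $\Z/N$-torsor using the generator $1/N$ of its
kernel, and $\phi$ as a $\Z/N$-torsor using a generator specified below. The
classes of their fibers define homomorphisms
$$f:J(F)\to\H^1(F,\Z/N),\qquad h:J^+(F)\to\H^1(F,\Z/N).$$
Replacing $\tau$ by $N\tau$, we similarly get $f^-:J^-(F)\to\H^1(F,\Z/N)$.

For $t\in F^\times$, let $Y\to J^+_F$ be the twist of $\psi$ by $t$, so that a
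point $Q$ lifts to $Y$ exactly when $h(Q)=(t)$. This is a genus $1$ curve with
Jacobian $J_F$. Curves of this type and their relative Brauer groups were studied
by Ciperiani and Krashen \cite{CK}. We record the facts we need.

\begin{lem}\label{L:cyclic}
With a suitable generator of $\ker\phi$, the following hold for all $F$ and $t$.
\begin{enumerate}
\item The fiber of $Y$ over any point of $J^+(\C)$ is $\spec F[t^{1/N}]$.
\item The homomorphism $\nu:\Pic_Y\to J_F^+$ induced by $Y\to J_F^+$ extends
$\psi$, and $h(\nu P)=\deg(P)\,(t)$ for $P\in\Pic_Y(F)$.
\item For $P\in J(F)$ we have $\alpha(P)=f(P)\cup(t)$.
\item Every class in $\Br(F)$ split by $Y$ equals $f^-(P)\cup(t)$ for some
$P\in J^-(F)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is clear. Translation by $1/N$ acts on $\Pic^d_J\cong J$ as translation
by $d/N$. So $\nu:\Pic^d_Y\to J_F^+$ is the twist of $\psi$ by $t^d$, which gives
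(2).

For (3), view $P$ as a translation invariant line bundle on $J_F$. The lifts to
$P$ of the translations in $\ker\psi$ form a commutative extension of $\Z/N$ by
$\G_m$. Up to sign, the obstruction $\alpha(P)$ is the coboundary of $(t)$ for
this extension, which is the cup product of $(t)$ with the torsor of splittings.
A splitting is a descent of $P$ to $J^+$, so this torsor is $\phi^{-1}(P)$. We
choose the generator of $\ker\phi$ according to the duality with $\ker\psi$ and
the sign.

For (4), let $Y^-$ be the curve obtained with $N\tau$ in place of $\tau$. Since
$\phi$ commutes with translation by $1/N$, it induces a map $Y^-\to Y$ of degree
$N$. The pullback of a point of $\Pic_Y(F)$ has the same obstruction, and its
degree is divisible by $N$. By (1) we may subtract a divisor to make the degree
zero. Now apply (3) to $Y^-$.
\end{proof}

\subsection{Simultaneous splitting}

Let $n=3$. If $N$ is prime, we also allow $n=2$. Choose $\tau_1,\dots,\tau_n$ such
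that the corresponding curves $J_i$ are pairwise non-isogenous and have no complex
multiplication. We write $Y_i$, $f_i$, and so on for the objects attached to
$\tau_i$, always with the same element $t$.

\begin{prop}\label{P:simult}
There are a field $k$ and elements $t,u,x,y\in k^\times$, with $t$ not a $p$th
power, such that the class $\beta=(x,y)_r+(u,t)_N$ has the following properties.
\begin{enumerate}
\item Each $Y_i$ carries a $\beta$-twisted bundle of rank $r$.
\item If $E/k$ is finite and every $(Y_i)_E$ splits $\beta$, then
$rN\mid[E:k]$.
\end{enumerate}
\end{prop}

We first set up the construction, and then prove (2) by specializing it in two
different ways. Let $S$ be the complex torus $\G_m^{n+4}$ with coordinates
$t,u,x,y,z_1,\dots,z_n$, and let $S_i=S[z_i^{1/r}]$. Let $T_i\to J_i\times S$ be
the twist of $\phi_i$ by $u$, and let $U\to S$ be the Brauer--Severi scheme of the
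symbol algebra $(x,y)_r$. Define $W$ to be the fiber product over $S$ of the Weil
restrictions
$$\operatorname{Res}_{S_i/S}(T_i\times_SU\times_SS_i),\qquad i=1,\dots,n.$$
Thus an $F$-point of $S$ can be lifted to $W$ as soon as each \'etale algebra
$F_i=F[z_i^{1/r}]$ splits $(x,y)_r$ and we are given points $R_i\in J_i(F_i)$ with
$f_i(R_i)=(u)$. The traces $\delta_i=\Tr_{F_i/F}R_i$ define morphisms
$\delta_i:W\to J_i$.

The map $W\to S$ is smooth and proper with geometrically connected fibers. We take
$k=\C(W)$. Since $\C(S)$ is algebraically closed in $k$, the element $t$ is not a
$p$th power. Over the degree $r$ extension $k(z_i^{1/r})$ we have
$\beta=\alpha(R_i)$ by \ref{L:cyclic}(3). Pushing forward a twisted line bundle
proves \ref{P:simult}(1).

For a field $F$, put $M_i(F)=(J_i^+(F)/J_i^+(\C))\otimes\Q$. We map the $F$-points
of $J_i$ and of $\Pic_{Y_i}$ to $M_i(F)$ using $\psi_i$ and $\nu_i$.

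\begin{lem}\label{L:MW}
The vector space $M_i(k)$ has basis $\delta_i$.
\end{lem}

\begin{proof}
After adjoining $r$th roots of all the coordinates of $S$, the variety $W$ becomes
the product of an algebraic torus with $\prod_j(J_j^-\times\PP^{r-1})^r$. Rational
maps from this product to $J_i^+$ are morphisms. By the choice of the $J_j$, the
value of $M_i$ on its function field has a basis given by the $r$ projections to
$J_i^-$. The Galois group of $S_i/S$ permutes these cyclically, and their sum is
$\delta_i$.
\end{proof}

Now let $E/k$ be as in \ref{P:simult}(2), and choose
$P_i\in\Pic^{d_i}_{Y_i}(E)$ with $\alpha(P_i)=\beta_E$. Define $c_i\in\Q$ by
$$\Tr_{E/k}P_i=c_i\delta_i\quad\text{in }M_i(k).$$
The curves $Y_i$ and the class $\beta$ are defined over all of $W$, so these data
can be specialized.

\begin{lem}\label{L:spec}
For every field $F$ and every $w\in W(F)$, there are finitely many finite
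extensions $E_j/F$, with repetitions allowed, and points
$P_{ij}\in\Pic^{d_i}_{Y_i}(E_j)$, such that
$$\alpha(P_{ij})=\beta_{E_j},\qquad\sum_j[E_j:F]=[E:k],\qquad
\sum_j\Tr_{E_j/F}P_{ij}=c_i\delta_i(w)\ \text{ in }M_i(F).$$
\end{lem}

\begin{proof}
For each $i$, choose a Brauer--Severi scheme of class $\beta-\alpha$ over
$\Pic^{d_i}_{Y_i/W}$. The fiber product of these schemes over $W$ is smooth and
proper over $W$. The points $P_i$ lift to an $E$-point of its generic fiber, which
gives an effective zero-cycle of degree $[E:k]$. Specialize this cycle along the
chain of discrete valuation rings given by a regular system of parameters at the
image of $w$, and then extend scalars to $F$. These operations preserve
effectivity and degree, and they commute with pushing forward to $J_i^+$ and
summing there; see \cite[\S20.3]{Fulton}. After clearing denominators, the
equation defining $c_i$ is an identity between morphisms $W\to J_i^+$, so it holds
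at $w$.
\end{proof}

\begin{lem}\label{L:first}
For every $i$ we have $[E:k]-rc_i\in rN\Z$.
\end{lem}

\begin{proof}
Let $A$ be the quotient of $\prod J_l^-$ by the diagonal copy of $\Z/N$ in
$\prod\ker\phi_l$, and let $L_l:A\to J_l$ be the induced maps. The torsor
$\prod J_l^-\to A$ is the pullback of each $\phi_l$. So there is
$u\in\C(A)^\times$ with $f_l(L_l)=(u)$ for all $l$. Put $F_0=\C(A)(t)$ and
$F=F_0((x))((y))$. Taking $z_l=x$ and $R_l=L_l$, we obtain a point $w\in W(F)$ at
which
$$\delta_i=rL_i,\qquad\beta=(x,y)_r+\alpha(L_i).$$

We claim that the image of $\Pic((Y_i)_{F_0})$ in $M_i(F_0)$ lies in $N\Z L_i$.
Let $P$ be a line bundle on $(Y_i)_{F_0}$. The point $\nu_iP$ is defined over
$\C(A)$, so $N\mid\deg P$ by \ref{L:cyclic}(2). The divisors of \ref{L:cyclic}(1)
vanish in $M_i(F_0)$, so we may assume that $P\in J_i(F_0)=J_i(\C(A))$. Then
$f_i(P)\cup(t)=\alpha(P)=0$, and the residue at $t=0$ gives $f_i(P)=0$. Thus $P$
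lifts to a morphism $A\to J_i^-$. Up to a constant, this morphism is induced by an
integer multiple of the projection $\prod J_l^-\to J_i^-$. The integer is
divisible by $N$ because the map kills the diagonal $\Z/N$. This proves the claim.

Apply \ref{L:spec} at $w$, and fix $j$. The rank two valuation of $F$ extends to
$E_j$, with residue field $E_0$ and ramification index $e$, say. The point
$P=P_{ij}-L_i$ has obstruction $(x,y)_r$. As $Y_i$ is defined over $F_0$, this
point extends over the valuation ring. So $(x,y)_r$ is unramified over $E_j$, and
it specializes to $\alpha(P_0)$, where $P_0\in\Pic_{Y_i}(E_0)$ is the reduction of
$P$.

A monomial substitution in $\operatorname{SL}_2(\Z)$ does not change the symbol.
After such a substitution we may write $x=u_1\xi^a$ and $y=u_2\eta^b$, where
$u_1,u_2$ are units, the values of $\xi,\eta$ form a basis of the value group of
$E_j$, and $ab=e$. Then
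$$(x,y)_r=(u_1,u_2)_r+(u_1^b,\eta)_r+(\xi,u_2^a)_r+ab\,(\xi,\eta)_r.$$
By Witt's description of the Brauer group of an iterated Laurent series field,
this class is unramified only if $r\mid ab$ and $u_1^b$, $u_2^a$ are $r$th powers.
Put $a'=\gcd(a,r)$ and $b'=\gcd(b,r)$. Then $r\mid a'b'$, the unit $u_1$ is an
$(r/b')$th power, and $u_2$ is an $(r/a')$th power. Hence
$(x,y)_r=(u_1,u_2)_r$ is killed by $a'b'/r$, and so by $e/r$.

It follows that $(e/r)P_0$ is the class of a line bundle. The reduction of
$\Tr_{E_j/F}P$ is $e\Tr_{E_0/F_0}P_0$, which therefore lies in
$r\Pic((Y_i)_{F_0})$. Summing over $j$ and using the claim, we get
$(rc_i-[E:k])L_i\in rN\Z L_i$. Since $L_i\neq0$ in $M_i(F_0)$, we are done.
\end{proof}

So far the curves $Y_i$ have been treated separately. The second specialization
makes them interact.

\begin{lem}\label{L:second}
Suppose that $n=3$ and $d_2\equiv\mu d_3\pmod N$ for some integer $\mu$, or that
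$n=2$ and $N\mid d_2$. Then $c_2\in N\Z$.
\end{lem}

\begin{proof}
When $n=2$, all terms with index $3$ below are to be omitted. Let
$B=J_2\times J_2^-$, with projections $Q$ and $Q'$, and let $F=\C(B)((t))$. Choose
$u\in\C(B)^\times$ with $(u)=f_2(Q)$, and put $x=y=1$. Take $z_2=1$ and
$$R_2=(Q+\phi_2Q',Q,\dots,Q)\in J_2(F)^r.$$
For $i\neq2$, take $z_i=u$ and $R_i=0$. This is allowed because $N\mid r$. We
obtain a point $w\in W(F)$ at which
$$\beta=(u,t)_N,\qquad\delta_2=rQ+\phi_2Q',\qquad\delta_3=0.$$

We use singular cohomology, and identify the rational cohomology of $J_i^-$, $J_i$
and $J_i^+$. Let $\omega_i,\omega_i'\in\H^1(J_i,\Z)$ be dual to $1,\tau_i$. Then
$\omega_i$ is a primitive integral class on $J_i^-$, and $N\omega_i$ is an
integral class on $J_i^+$. The class of the torsor $\psi_i$ is $N\omega_i$ modulo
$N$, and that of $\phi_i$ is a unit multiple of $\omega_i'$ modulo $N$. In
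particular, $(u)\in\H^1(B,\Z/N)$ is a unit multiple of $Q^*\omega_2'$.

Apply \ref{L:spec} at $w$. Let $e_j$ be the ramification index of $E_j/F$. Choose
a smooth projective model $Z_j$ of the residue field of $E_j$ with a morphism
$\pi_j:Z_j\to B$. The natural map $\H^1(Z_j,\Z/N)\to\H^1(E_j,\Z/N)$ is injective.
The reduction of $\nu_iP_{ij}$ is a morphism $q_{ij}:Z_j\to J_i^+$. By
\ref{L:cyclic}(2), the image of $q_{ij}^*(N\omega_i)$ in $\H^1(E_j,\Z/N)$ is
$d_i\,(t)$. The hypothesis on the degrees now shows that the class
$$\eta_j=q_{2j}^*\omega_2-\mu\,q_{3j}^*\omega_3\in\H^1(Z_j,\Q)$$
is integral.

Next we use that $Y_1$ splits $\beta$ over $E_j$. By \ref{L:cyclic}(4) we have
$(u)\cup(t)=\xi_j\cup(t)$ in $\Br(E_j)$, where $\xi_j\in\H^1(Z_j,\Z)$ is pulled
back along a morphism $Z_j\to J_1^-$. Taking residues gives
$e_j\pi_j^*(u)=e_j\xi_j$ in $\H^1(Z_j,\Z/N)$. By the projection formula,
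\begin{equation}\label{E:moment}
(u)\cup e_j\pi_{j*}\eta_j=e_j\,\pi_{j*}(\xi_j\cup\eta_j)
\quad\text{in }\H^2(B,\Z/N).
\end{equation}
The class $\pi_{j*}(\xi_j\cup\eta_j)$ lies in the image of a morphism of rational
Hodge structures
$$\H^1(J_1)\otimes\bigl(\H^1(J_2)\oplus\H^1(J_3)\bigr)\to\H^2(B).$$
The Hodge group of $\prod J_i$ is $\operatorname{SL}_2^n$ by \cite{Imai}. The
element $-1$ of its first factor acts by $-1$ on the source and trivially on the
target, so the morphism is zero. As $\H^2(B,\Z)$ is torsion free, the right side
of \eqref{E:moment} vanishes.

Thus the integral class $\eta=\sum_je_j\pi_{j*}\eta_j$ satisfies
$Q^*\omega_2'\cup\eta\equiv0\pmod N$. On $\H^1$ we have
$\pi_{j*}q_{ij}^*=(\Tr q_{ij})^*$, where the trace is taken from $\C(Z_j)$ to
$\C(B)$. Moreover, $e_j\Tr q_{ij}$ is the reduction of $\Tr_{E_j/F}\nu_iP_{ij}$.
So \ref{L:spec} gives
$$\eta=c_2\,\delta_2^*\omega_2-\mu c_3\,\delta_3^*\omega_3
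=c_2\,(r\,Q^*\omega_2+Q'^*\omega_2).$$
The classes $Q^*\omega_2'$, $Q^*\omega_2$ and $Q'^*\omega_2$ are part of a basis
of $\H^1(B,\Z)$. Hence $c_2$ is an integer, and the coefficient of
$Q^*\omega_2'\cup Q'^*\omega_2$ shows that $N\mid c_2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:simult}]
It remains to prove (2). By \ref{L:first}, it suffices to arrange the hypothesis
of \ref{L:second}. If $n=3$, it holds after exchanging the indices $2$ and $3$ if
necessary, because $N$ is a prime power. Suppose that $n=2$, so that $N=p$, and
that $p\nmid d_2$. Since $Y_2$ has a divisor of degree $p$, the curve
$Y_2=\Pic^1_{Y_2}$ then has an $E$-point. This forces $\beta_E=0$, and we may
replace $P_2$ by $0$.
\end{proof}

\subsection{Gluing and smoothing}

\begin{thm}\label{T:examples}
Let $g\geq2$, let $N>1$ be a prime power dividing $2g-2$, and let $r$ be a
positive multiple of $N$. Suppose that $N$ is prime or that $2N\leq g-1$. Then
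there are a field $k\supset\C$, a curve $X/k$ of genus $g$ with a divisor of
degree $N$, and a class $\beta\in\Br(k)$ such that
$$r(X,\beta)=r,\qquad s(X,\beta)=\ind(\beta)=rN.$$
\end{thm}

\begin{proof}
It suffices to find a curve $X$ of genus $g$ with a divisor of degree $N$ and a
$\beta$-twisted bundle of rank $r$, such that $rN\mid s(X,\beta)$. Indeed,
\eqref{E:chi} and \eqref{E:div} then give
$$rN\mid s(X,\beta)\mid\ind(\beta)\mid N\,r(X,\beta)\mid rN.$$
We will take $k=k_0((q))$ and $\beta\in\Br(k_0)$, with $X$ the generic fiber of a
projective smoothing $\ms X/k_0[[q]]$ of a nodal curve $X_0$. Any twisted vector
bundle $V_0$ on $X_0$ extends to $\ms X$, by the vanishing of
$\H^2(X_0,\send(V_0))$ and Grothendieck's existence theorem.

We also use the following observation. Let $E/k$ be finite, with valuation ring
$\ms O_E$ and residue field $E_0$, and suppose that $\beta_{X_E}=0$. The local
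rings of $\ms X_{\ms O_E}$ at the generic points of the special fiber are discrete
valuation rings, so their Brauer groups inject into $\Br(E(X))$. Hence $\beta$
vanishes at the generic points of $(X_0)_{E_0}$.

\emph{The case $g\geq3$.} Take $n=2$ if $N$ is prime, and $n=3$ otherwise. Write
$g-1=jN+\epsilon N/2$ with $\epsilon\in\{0,1\}$. Then $j\geq n-1$, and
$\epsilon=0$ unless $N$ is even. Let $k_0$ and $\beta$ be given by
\ref{P:simult}, and let $L=k_0(t^{1/N})$. By \ref{L:cyclic}(1), each $Y_i$ has
infinitely many closed points with residue field $L$. Glue the $Y_i$ along $j$
disjoint pairs of such points so that the result is connected. If $\epsilon=1$,
let $\Gamma$ be the conic with class $(u,t^{2/N})_2$ over $L'=k_0(t^{2/N})$. It
has a closed point with residue field $L$, and we glue this to one more such point
of $Y_1$. The resulting nodal curve $X_0$ is geometrically connected, and
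$$\chi(\ms O_{X_0})=-jN+\epsilon(N/2-N)=1-g.$$

Each $Y_i$ carries a twisted bundle of rank $r$. So does $\Gamma$, because
$\beta_{L'}=(x,y)_r+(u,t^{2/N})_2$ restricts to $(x,y)_r$ on it. Twisted vector
spaces of the same dimension over $L$ are isomorphic, so these bundles glue to a
twisted bundle on $X_0$. Deformations of a nodal curve are unobstructed and
surject onto those of its nodes \cite[\S1]{DM}, so $X_0$ has a projective
smoothing $\ms X$. A smooth point of $X_0$ with residue field $L$ lifts to a
divisor of degree $N$ on $X$. Finally, if $\beta_{X_E}=0$, then every
$(Y_i)_{E_0}$ splits $\beta$ by the observation above. By \ref{P:simult}, $rN$
divides $[E_0:k_0]$, and hence $[E:k]$.

\emph{The case $g=2$.} Here $N=2$. Let $k_0=\C((t_1))\cdots((t_4))$, with Galois
group $\widehat\Z^4$, and let
$$\beta=(t_1,t_2)_2+(t_3,t_4)_r.$$
Brauer classes over $k_0$ and its finite extensions are alternating $\Q/\Z$-valued
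forms on the Galois group. Taking Pfaffians shows that $\ind(\beta)=2r$. Let
$\ms X$ be the double cover of $\PP^1_{k_0[[q]]}$ given by
$$y^2=(t_1x^2+t_2)(x^2-t_3)^2+q.$$
It is regular, and remains so after any finite extension of $k_0$. Its generic
fiber is a curve of genus $2$. The special fiber has singular locus $\spec L$,
where $L=k_0(\sqrt{t_3})$, and its normalization is the conic with class
$(t_1,t_2)_2$. On the conic we have $\beta=(t_3,t_4)_r$, and over $L$ we have
$\beta=(t_1,t_2)_2+(\sqrt{t_3},t_4)_{r/2}$. So both carry twisted bundles of rank
$r$, and these glue to a twisted bundle on $X_0$.

Suppose that $\beta_{X_E}=0$, and let $e$ be the ramification index of $E/k$. The
conic splits $\beta_{E_0}$, so $\beta_{E_0}$ is $0$ or $(t_1,t_2)_2$. In the first
case $2r\mid[E_0:k_0]$. In the second, $E_0$ splits $(t_3,t_4)_r$. Let
$G\subset\widehat\Z^4$ be the Galois group of $E_0$, and let
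$H=\widehat\Z^2\oplus0$. Then $r$ divides $[\widehat\Z^4:G+H]$, and
$$[E:k]=e\cdot[\widehat\Z^4:G+H]\cdot[H:G\cap H].$$
We are done if $e$ is even. If $e$ is odd, then the $2$-torsion class
$\beta_{E_0}$ is already split by $X$ over $E_0((q))$. It therefore vanishes on
the regular scheme $\ms X_{E_0[[q]]}$, and so on $E_0\otimes_{k_0}L$. Since
$G\cap H$ fixes $E_0$ and $L$, the form $(t_1,t_2)_2$ vanishes on $G\cap H$. Thus
$[H:G\cap H]$ is even, and again $2r\mid[E:k]$.
\end{proof}

\subsection{The optimal constant}

\begin{defn}
For $g\geq2$, let $C(g)$ be the least common multiple of the ratios
$s(X,\beta)/r(X,\beta)$, taken over all fields $k$, all curves $X/k$ of genus $g$
and all $\beta\in\Br(k)$. Define $C_0(g)$ in the same way, using only curves that
have a divisor of degree $g-1$.
\end{defn}

\begin{thm}\label{T:optimal}
Let $g\geq2$.
\begin{enumerate}
\item We have $C(g)=c(g)$, except possibly when $g-1=2^j$ with $j\geq2$ or
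$g-1=3\cdot2^j$ with $j\geq1$. In those cases $C(g)$ is $c(g)$ or $c(g)/2$.
\item We have $C_0(g)=c_0(g)$ in all cases.
\end{enumerate}
\end{thm}

\begin{proof}
By \ref{T:upper}, $C(g)\mid c(g)$ and $C_0(g)\mid c_0(g)$. Let $N>1$ be a prime
power dividing $c(g)$. Theorem \ref{T:examples} gives $N\mid C(g)$ unless $N$ is
not prime and $2g-2$ is $N$, $2N$ or $3N$. The definition of $c(g)$ rules out the
first possibility, and also the second when $N$ is odd. In the third, $N$ is even.
So $N\geq4$ is a power of $2$, and $g-1$ is $N$ or $3N/2$. These are the listed
exceptions, and in them \ref{T:examples} applies to $N/2$.

If $N>1$ is a prime power dividing $c_0(g)$, then either $2N\leq g-1$, or $N=g-1$
is prime. The curve given by \ref{T:examples} has a divisor of degree $N$, hence
one of degree $g-1$. Thus $N\mid C_0(g)$.
\end{proof}

\begin{cor}\label{C:range}
For integers $g\geq0$ and $r\geq1$, the following are equivalent.
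\begin{enumerate}
\item Formula \eqref{E:KL} holds for every field $k$, every curve $X/k$ of genus
$g$, and every $\beta\in\Br(k)$ with $r(X,\beta)=r$.
\item We have $s(X,\beta)=r$ for all such $k$, $X$ and $\beta$.
\item Either $g\leq1$ or $\gcd(r,2g-2)=1$.
\end{enumerate}
\end{cor}

\begin{proof}
Clearly (1) implies (2). If (3) fails, then \ref{T:examples}, applied with $N$ a
common prime factor of $r$ and $2g-2$, contradicts (2). Now assume (3). If
$g\leq1$, then (1) is \ref{T:genus1}. Otherwise \eqref{E:div} gives
$\ind(\beta)=rm$ with $m\mid2g-2$. Write $\beta=\beta'+\beta''$, where the
summands have the coprime indices $r$ and $m$. The index of $\beta''_{k(X)}$
divides both $r$ and $m$, so $X$ splits $\beta''$. We may take for $E$ a maximal
subfield of the division algebra of class $\beta'$.
\end{proof}

In \cite[\S3]{KL} it is observed that the obstructions attached to $\Pic^0$ do not
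suffice to compute index reduction on torsors under abelian varieties. In higher
dimension, the whole Picard scheme does not suffice either. We pass from a curve
to its Albanese torsor through a symmetric power, as in \cite{HoLieblich}.

\begin{cor}\label{C:abelian}
For every $g\geq3$ there are a field $k$, a torsor $T$ under a $g$-dimensional
abelian variety over $k$, and a class $\beta\in\Br(k)$ with
$r(T,\beta)<s(T,\beta)$.
\end{cor}

\begin{proof}
Let $p$ be a prime factor of $g-1$. Apply \ref{T:examples} with $N=r=p$, and put
$T=\Pic^1_X\cong\Pic_X^{2g-1}$. Since $X\subset T$, we have $p^2\mid s(T,\beta)$.
The map $\Sym^{2g-1}X\to T$ is the Brauer--Severi scheme of the $\alpha$-twisted
bundle $\pi_*\ms P$, which has rank $g$. Here $\alpha$ is killed by $g$, and also
by $p$ because $X$ has a divisor of degree $p$. So $\alpha=0$, and
$k(\Sym^{2g-1}X)$ is purely transcendental over $k(T)$. Pull back a twisted bundle
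of rank $p$ from $X$ to $X\times\Sym^{2g-2}X$, and push it forward to
$\Sym^{2g-1}X$. The result has rank $p(2g-1)$. Hence $r(T,\beta)$ divides
$\gcd(p(2g-1),p^2)=p$.
\end{proof}

\begin{ques}
Which of the two values does $C(g)$ take in the exceptional cases of
\ref{T:optimal}? The first such genera are $5$ and $7$. More generally, what is
the best constant when $r(X,\beta)$ is prescribed along with $g$?
\end{ques}

\end{document}
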